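\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{center}
{\Large\bf Automorphism groups of unimodular lattices with given minimum.}
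\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
We determine how symmetric a unimodular lattice of given minimum can be.
For fixed $\mu$, the largest automorphism group of an $n$-dimensional unimodular
lattice of minimum $\geq\mu$ has order $n^{(1+o(1))n/b}$, where $b$ is the least
dimension of a unimodular lattice of minimum $\geq\mu/2$.
For instance $b=8$ for lattices without roots and $b=72$ for $\mu=16$.
The estimate is uniform in $\mu$ and yields
$\min(L)\log|\Aut(L)|=O(n\log^4n)$ for all unimodular lattices $L$.
}

\section{Introduction}

Let $L$ be a lattice of full rank in Euclidean space $\R^n$. We write $\Aut(L)$ for
the finite group of isometries that preserve $L$, $L^{\#}$ for the dual lattice,
and $\min(L)$ for the least norm $(x,x)$ of a non-zero $x\in L$.
The lattice is {\em unimodular} if $L=L^{\#}$; it may be even or odd.
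For $n\neq23$ a unimodular lattice satisfies $\min(L)\leq2\lfloor n/24\rfloor+2$
(see \cite{RS}) and is called {\em extremal} in case of equality.
Examples are $\E_8$, the Leech lattice $\Lambda_{24}$, the lattice $P_{48q}$, and
Nebe's lattice $\Gamma_{72}$ from \cite{dim72}.

All these lattices have many automorphisms, and prescribing a group is a standard
way to search for further ones. So one wants to know how much symmetry
a large minimum allows. In \cite{dim48} and \cite{aut72} Nebe restricts the
individual automorphisms of extremal lattices by applying bounds for the Hermite
constant to their fixed lattices, and observes that the restrictions seem to grow
stronger with the dimension. Here we bound the whole group, in every dimension
and for every minimum. Without a condition on the minimum the answer is known:
for large $n$ the maximal order is $2^nn!$, attained by $\Z^n$
(Feit, unpublished, and Friedland \cite{Friedland}).

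For an integer $\mu\geq2$ let $a(n,\mu)$ be the maximum of $|\Aut(L)|$ over all
unimodular lattices of dimension $n$ with $\min(L)\geq\mu$. Let $b(\mu)$ be the least
dimension of a unimodular lattice of minimum $\geq\mu/2$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $\mu\geq2$ and $n\geq C\mu$
$$-C\,\frac n\mu\log\mu\ \leq\ \log a(n,\mu)-\frac{n\log n}{b(\mu)}\ \leq\
C\,\frac n\mu\log^4\mu .$$
\end{theorem}

As $b(\mu)$ has the order of magnitude of $\mu$, this is an asymptotic formula
whenever $\log\mu=o((\log n)^{1/4})$. The bound from \cite{RS} and the
classification of unimodular lattices up to dimension $24$
(\cite[Chapter 16]{SPLAG}) give the following values.
$$
\begin{array}{|l|c|c|c|c|c|c|}
\hline
\mu&2&3,4&5,6&7,8&9,\ldots,12&13,\ldots,16\\
b(\mu)&1&8&23&24&48&72\\
\mbox{lattice}&\Z&\E_8&O_{23}&\Lambda_{24}&P_{48q}&\Gamma_{72}\\
\hline
\end{array}
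$$
The small lattices really occur inside the most symmetric large ones, see
Corollary \ref{inside}.

The upper bound extends to all lattices if the minimum is replaced by the
Berg\'e--Martinet invariant $\gamma'(L):=(\min(L)\min(L^{\#}))^{1/2}$.

\begin{theorem}\label{general}
Let $L$ be any lattice of dimension $n$ with $\gamma'(L)\geq\gamma\geq2$. Then
$$\log|\Aut(L)|\leq\frac n\gamma\,(4\log n+C\log^4\gamma)$$
for an absolute constant $C$.
\end{theorem}

The closest result of this kind that I know concerns permutation groups.
Kempe, Pyber, and Shalev \cite{KPS} show that a subgroup of $S_n$ of minimal degree
$m$ has order at most $n^{10n/m}$ if $m\leq\log_2n$, and at most $2^{10n}$ otherwise.
The exponential bound cannot be avoided by looking at one element at a time.
The sign changes given by a good binary code form a group of exponential order in
which every non-trivial element has a fixed space of linear codimension.
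We therefore apply Hermite's bound to the images of suitable elements of the group
ring. These elements come from a statement on point sets in finite projective
spaces (Proposition \ref{isolate}), which is the main new tool.

The proofs use the classification of finite simple groups. The constant $C$ is not
computed, so we obtain no new restrictions for an individual extremal lattice.
I do not know the correct power of $\log\mu$ in the upper bound.
All implied constants below are absolute.

\section{Some highly symmetric lattices}

We need two classical estimates. By Minkowski, a lattice $L$ of dimension $d$
satisfies $\min(L)\leq d\det(L)^{1/d}$. By the theorem of Conway and Thompson
(\cite[Chapter II, Theorem 9.5]{MH}) there is an integer $C_1$ such that unimodular
lattices of minimum $\geq\mu$ exist in all dimensions $\geq C_1\mu$. Hence
\begin{equation}\label{bsize}
\mu/2\leq b(\mu)\leq C_1\mu .
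\end{equation}

For $t$ divisible by $8$ let $\D_t^+=\D_t+\Z(\frac12,\ldots,\frac12)$ be the usual
even unimodular overlattice of the root lattice $\D_t$.

\begin{proposition}\label{lower}
Let $N$ be unimodular. Then $\D_t^+\otimes N$ is an even unimodular lattice of
minimum $\geq2\min(N)$ with at least $t!$ automorphisms.
\end{proposition}

\bew
Only the minimum needs an argument. The sublattice $\D_t\otimes N$ consists of the
$x\in N^t$ with $\sum x_i\in2N$. A non-zero such $x$ has at least two non-zero
coordinates, or a single one which then lies in $2N$. Any other vector of
$\D_t^+\otimes N$ is congruent to $(u/2,\ldots,u/2)$ modulo $N^t$ for some
$u\in N\setminus2N$, so its norm is at least $t\min(N)/4$.
\eb

The next lemma generalises the use of fixed lattices in \cite{dim48}, \cite{aut72}.
Its proof is a variant of Kitaoka's estimate for tensor products
(\cite[Chapter 7]{Kitaoka}).

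\begin{lemma}\label{endo}
Let $\alpha$ be an endomorphism of the lattice $L$ of rank $f>0$ and let $s$ be the
geometric mean of its non-zero singular values. Then $\gamma'(L)\leq fs$.
\end{lemma}

\bew
Let $P$ be the orthogonal projection of $L$ to $W:=\ker(\alpha)^\perp$.
Then $\alpha$ maps $P$ isomorphically onto $\alpha(L)\leq L$, so
$\det(\alpha(L))=s^{2f}\det(P)$. The dual of $P$ in $W$ is $L^{\#}\cap W$.
Therefore $\min(L)\leq fs^2\det(P)^{1/f}$ and $\min(L^{\#})\leq f\det(P)^{-1/f}$.
\eb

Let $D=\{x\in\R^5\mid\sum x_i=0\}$ be the deleted permutation module of the
alternating group $\Alt_5$.

\begin{definition}
A subgroup $A\cong\Alt_5$ of $\Aut(L)$ is called {\em natural of width $e$} if the
$A$-module $\R^n$ is the sum of $e$ copies of $D$ and a trivial module.
\end{definition}

\begin{lemma}\label{width}
Assume that $\Aut(L)$ has a natural subgroup of width $e$.
\begin{itemize}
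\item[(a)] $e\geq\gamma'(L)/4$.
\item[(b)] If $L$ is unimodular with $\min(L)\geq\mu$, then $L$ contains
$\A_4\otimes N$ for a unimodular lattice $N$ of dimension $e$ and minimum
$\geq\mu/2$. In particular $e\geq b(\mu)$.
\end{itemize}
\end{lemma}

\bew
Put $c=(1,2,3)$ and $c'=(1,4,5)$. The map $1-c$ has rank $2e$ and its non-zero
singular values are $\sqrt3$, so (a) follows from Lemma \ref{endo}.

As $D$ is absolutely irreducible, the orthogonal complement of the fixed space is
isometric to $D\otimes W$ for a Euclidean space $W$ of dimension $e$. Write the
projection of $x\in L$ to this space as $\sum_i\epsilon_i\otimes x_i$, where
$\epsilon_1,\ldots,\epsilon_5$ is the standard basis of $\R^5$. For $i\neq j$ put
$$N:=\{u\in W\mid(\epsilon_i-\epsilon_j)\otimes u\in L\},\qquad
N':=\{x_i-x_j\mid x\in L\}.$$
Both groups are independent of $(i,j)$. Clearly $N$ is discrete, $N'$ spans $W$, and
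$N\subseteq N'$. The identity
$$(1-c')(1-c)x=(\epsilon_1-\epsilon_4)\otimes(x_1-x_3)$$
shows that $N'\subseteq N$. Finally $L=L^{\#}$ implies that $N$ is the dual of $N'$.
So $N$ is unimodular and $2\min(N)\geq\mu$.
\eb

\section{Abelian groups of automorphisms}

In this section and the next, $L$ is any lattice of dimension $n$ with
$\gamma'(L)\geq\gamma\geq2$.

By a {\em point} of a vector space we mean a one-dimensional subspace.
We use the following theorem of Horn, Rado, and Edmonds (see \cite{Edmonds}):
if $\lambda$ is a positive integer and every subfamily $S$ of a finite family of
vectors satisfies $|S|\leq\lambda\rk(S)$, then the family is a union of $\lambda$
independent ones.

\begin{proposition}\label{isolate}
Let $X$ be a set of points that spans an $\F_p$-space $E$ of dimension $k\geq1$.
Let $w$ assign positive weights to these points and put
$h:=\lceil\log_2(2|X|/k)\rceil$. Then there are a subspace $W\leq E$ and linear forms
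$g_1,\ldots,g_d$ on $E$, $d\geq1$, such that
$$Y:=\{x\in X\mid x\leq W,\ g_i(x)\neq0\mbox{ for all }i\}$$
is not empty and
$$w(Y)\cdot p^{\,\codim(W)+d/(p-1)}\leq2^{17}\,h\,w(X)/k .$$
\end{proposition}

\bew
Note that $p^{1/(p-1)}\leq2$. Put $r:=\lfloor k/(2h)\rfloor$. If $r=0$ we may take
$W=E$ and one non-zero form. So assume that $r\geq1$, whence $r\geq k/(4h)$.

\underline{Step 1: a stable quotient.}
For $F\leq E$ let $\nu(F)$ be the number of distinct points of $E/F$ that are images
of points of $X$. Start with $F=0$. As long as there is some $F'\geq F$ with
$\dim(F'/F)\leq r$ and $\nu(F')<\nu(F)/2$, replace $F$ by $F'$. After $h$
replacements we would have $\dim(F)\leq k/2$ and $\nu(F)<2^{-h}|X|\leq k/2$, which is
impossible as the images span $E/F$. So the process stops earlier. Let $Z$ be the
image of $X$ in the resulting space $E/F$, where the points inside $F$ are omitted and
the weights of points with equal image are added. Then $\nu:=|Z|\geq k/2\geq r$.

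\underline{Step 2: a subspace with few points.}
Call $z\in Z$ {\em light} if $w(z)\leq4w(X)/\nu$. Fewer than $\nu/4$ points are not
light. Let $U\leq E/F$ have dimension $<r$. Group the points of $Z$ outside $U$ into
classes according to their image modulo $U$. By Step 1 there are at least $\nu/2$
classes, and at most $\nu/5$ of them have more than $4$ elements. So some class
consists of at most $4$ points, all of them light. Enlarging $U$ by this class raises
its dimension by one and adds no other point of $Z$. Starting with $U=0$ we obtain a
subspace $U$ of dimension $r$ that is spanned by points of $Z$ and contains at most
$4r$ of them, all light.

\underline{Step 3: a random section.}
Let $t\geq0$ be the least integer with $s:=\nu p^{-t}/r\leq(p-1)/2$. The common kernel
of $t$ independent random forms that vanish on $U$ contains a given point outside $U$
with probability $p^{-t}$. Hence there is a subspace $W/F\geq U$ of codimension
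$\leq t$ for which the set $Z'$ of points of $Z$ in $W/F$ has at most $(4+s)r$
elements. Put $\lambda:=\lfloor|Z'|/r\rfloor+1\leq5+s$.

\underline{Step 4: isolating a light point.}
Choose $B\subseteq Z'$ so that $|B|-\lambda\rk(B)$ is maximal. Comparison with the
empty set gives $\rk(B)\leq|Z'|/\lambda<r$. So there is a point $z\in Z'$ in $U$ that
does not lie in $\langle B\rangle$. Maximality also gives
$|S|\leq\lambda(\rk(B\cup S)-\rk(B))$ for all $S\subseteq Z'\setminus B$. Therefore
$Z'\setminus(B\cup\{z\})$ is the union of $\lambda$ sets $I$, each independent modulo
$\langle B\rangle$. After removing at most one point $y$ from $I$, the span of $B$
and $I$ does not contain $z$. This span is annihilated by one form that is non-zero on
$z$, and $y$ by another. In total we find $d$ forms on $E/F$, $1\leq d\leq2\lambda$,
whose product vanishes on all points of $Z'$ except $z$.

Regard these as forms on $E$. Then $Y$ is the set of points of $X$ that map to $z$, so
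$w(Y)\leq4w(X)/\nu$. By convexity $p^{2s/(p-1)}\leq1+2s$. Moreover $s\geq1/4$, since
$s\geq1$ if $t=0$ and $ps>(p-1)/2$ otherwise. So
$$p^{\,t+d/(p-1)}\leq2^{10}p^t(1+2s)\leq6\cdot2^{10}p^ts=6\cdot2^{10}\nu/r .$$
The product of the two bounds is at most $2^{15}w(X)/r\leq2^{17}h\,w(X)/k$.
\eb

\begin{theorem}\label{elab}
Let $A\leq\Aut(L)$ be an elementary abelian $p$-group of rank $k$ whose fixed space
has codimension $n_A$. Then $k=O(n_A\log\gamma/\gamma)$, uniformly in $p$.
\end{theorem}

\bew
Assume that $k\geq1$ and put $E:=\Hom(A,\F_p)$, so that $A$ is the space of linear
forms on $E$. The orthogonal complement of the fixed space is an orthogonal sum of
non-zero spaces $V_x$, indexed by a set $X$ of points of $E$, where $V_x$ affords the
non-trivial characters in $x$. As $A$ acts rationally, these $p-1$ characters have
equal multiplicity. As $A$ acts faithfully, $X$ spans $E$.

Apply Proposition \ref{isolate} with $w(x)=\dim(V_x)$. Let $K\leq A$ be the annihilator
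of $W$ and put
$$\alpha:=\Big(\sum_{g\in K}g\Big)\prod_{i=1}^d(1-g_i).$$
This endomorphism of $L$ is zero on the fixed space and on all $V_x$ with $x\notin Y$.
For $x\in Y$ the first factor acts on $V_x$ as $p^{\codim(W)}$ and each $1-g_i$ has
determinant $p^{w(x)/(p-1)}$. Put $u:=n_A/k\geq1$. Since $|X|\leq n_A$, Lemma
\ref{endo} gives $\gamma\leq2^{17}u\log_2(4u)$. So either $u\geq\gamma$ or
$\gamma\leq3\cdot2^{17}u\log_2\gamma$.
\eb

\begin{corollary}\label{abelian}
If $A\leq\Aut(L)$ is abelian then $\log|A|=O(\frac n\gamma\log^2\gamma)$.
\end{corollary}

\bew
Decompose $\Q L$ into irreducible $\Q A$-modules. On each summand $A$ acts as a cyclic
group of some order $e$. The dimension of the summand is $\varphi(e)$, and
$e\leq2\varphi(e)^2$. Let $A_0$ be the kernel of the action on the summands of
dimension $>\gamma$. As $\log(2x^2)/x$ decreases for $x\geq2$, we have
$\log[A:A_0]\leq\frac n\gamma\log(2\gamma^2)$.

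For a prime power $q=p^j>1$ consider the group of $p^{j-1}$-th powers in the Sylow
$p$-subgroup of $A_0$ and let $k_q$ be its rank. This group acts non-trivially only on
summands of dimension $\leq\gamma$ with $q\mid e$. If $n_q$ is the total dimension of
these summands, then $k_q=O(n_q\log\gamma/\gamma)$ by Theorem \ref{elab}. The corollary
now follows from
$$\log|A_0|=\sum_qk_q\log p\qquad\mbox{and}\qquad
\sum_qn_q\log p\leq n\log(2\gamma^2).$$
\eb

\section{Groups without large alternating factors}

\begin{theorem}\label{solvable}
If $S\leq\Aut(L)$ is solvable then $\log|S|=O(\frac n\gamma\log^3\gamma)$.
\end{theorem}

\bew
Let $F$ be the Fitting subgroup of $S$. By Gasch\"utz, $S/F$ acts faithfully and
completely reducibly on $F/\Phi(S)$. The P\'alfy--Wolf bound
(\cite[Theorem 3.5]{MW}) then gives $|S/F|\leq|F|^{9/4}$. So we may assume that $S$
is nilpotent.

Let $P$ be its Sylow $p$-subgroup and $k_p$ the maximal rank of an elementary abelian
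subgroup of $P$. Corollary \ref{abelian} shows that
$\sum_pk_p=O(\frac n\gamma\log^2\gamma)$.

By descending induction on $j$ we construct subgroups $P_j\leq P$ and faithful
$P_j$-submodules $V_j\leq\C^n$ whose irreducible summands have dimension $\leq p^j$.
For large $j$ take $P$ and $\C^n$. Now let $P_j$ and $V_j$ be given with $j\geq1$.
A module for $P_j$ is faithful as soon as it is faithful for the group generated by the
central elements of order $p$, which has order $\leq p^{k_p}$. So we may shrink $V_j$
to a sum of at most $k_p$ non-trivial irreducible modules with distinct kernels.
Each of these has at least $p-1$ Galois conjugates, and all conjugates occur in $\C^n$.
Hence at most $\min(k_p,n/((p-1)p^j))$ of the summands have dimension $p^j$. Such a
summand is induced from a normal subgroup of index $p$. Let $P_{j-1}$ be the
intersection of these subgroups and $V_{j-1}:=V_j$.

The group $P_0$ is abelian. Treating $p^j\leq\gamma$ and $p^j>\gamma$ separately we get
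$$\log[P:P_0]\leq\log p\sum_{j\geq1}\min\Big(k_p,\frac n{(p-1)p^j}\Big)
\leq k_p\log\gamma+\frac{2n\log p}{(p-1)\max(p,\gamma)} .$$
By Mertens' estimate the sum of the last term over all primes is
$O(\frac n\gamma\log\gamma)$. It remains to apply Corollary \ref{abelian} to the direct
product of the groups $P_0$.
\eb

The following way of producing large solvable subgroups is standard, compare
\cite{Pyber}.

\begin{corollary}\label{noalt}
Let $M\geq2$ and assume that $G\leq\Aut(L)$ has no composition factor $\Alt_m$ with
$m\geq M$. Then $\log|G|=O(\frac n\gamma\log^3\gamma\,\log M)$.
\end{corollary}

\bew
Every non-abelian composition factor $T$ of $G$ has a Sylow $p$-subgroup $Q$ with
solvable normaliser and $\log|T|=O(\log M\log|Q|)$. For groups of Lie type take the
defining characteristic, where the normaliser is a Borel subgroup. For the other
groups take $p=2$ and use the odd order theorem.

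By induction $G$ has a solvable subgroup $S$ with $\log|G|=O(\log M\log|S|)$, with the
same constant. Indeed let $N$ be a minimal normal subgroup and choose such a subgroup
$\overline S$ of $G/N$. If $N$ is abelian, let $S$ be its preimage. If $N\cong T^l$,
let $P\cong Q^l$ be a Sylow subgroup of $N$. Then $N_G(P)$ maps onto $G/N$ with
solvable kernel of order $\geq|P|$, and we let $S$ be the preimage of $\overline S$ in
$N_G(P)$. Now apply Theorem \ref{solvable}.
\eb

\section{Large alternating groups}

The main term of Theorem \ref{main} comes from the following result.

\begin{theorem}\label{alt}
Let $L$ be a lattice of dimension $n$ and let $\beta\geq1$ be such that every natural
subgroup of $\Aut(L)$ has width $\geq\beta$. Assume that a subgroup of $\Aut(L)$ maps
onto $T=\Alt_{m_1}\times\ldots\times\Alt_{m_s}$, where $m_i\geq128\beta$ for all $i$.
Then $\sum_i(m_i-1)\leq n/\beta$.
\end{theorem}

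For $J\subseteq\{1,\ldots,s\}$ put $m_J:=\sum_{i\in J}m_i$ and
$T_J:=\prod_{i\in J}\Alt_{m_i}$. We collect some facts on alternating groups of degree
$m\geq127$.

\begin{remark}\label{facts}
\begin{itemize}
\item[(a)] For $\ell=2,3$ the group $\Alt_m$ has an elementary abelian
$\ell$-subgroup of rank $\geq m/4$.
\item[(b)] A proper subgroup of $\Alt_m$ of index $<\binom m2$ is a point stabiliser
(\cite[Theorem 5.2A]{DM}).
\item[(c)] A non-trivial irreducible complex module of $\Alt_m$ or its double cover is
the deleted permutation module or has dimension $\geq m(m-3)/2$
(\cite{Rasala}, \cite{HH}).
\item[(d)] If a finite subgroup of $\GL_d(\C)$ maps onto a direct product of such
alternating groups, then the sum of their degrees is at most $6d$.
\end{itemize}
\end{remark}

To see (d), write a $3$-subgroup of $\GL_d(\C)$ in monomial form. Its diagonal part
has rank $\leq d$ and its image in $S_d$ has order $\leq3^{d/2}$. So it is generated by
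at most $3d/2$ elements, and (d) follows from (a).

As in \cite{FT} we pass to a subgroup $H\leq\Aut(L)$ that is minimal with a surjection
onto $T$. The kernel $R$ lies in every maximal subgroup of $H$ and is therefore
nilpotent. Let $K_i$ be the last term of the derived series of the preimage of
$\Alt_{m_i}$. Then $K_i$ is perfect, normal in $H$, and maps onto $\Alt_{m_i}$. By
minimality $H=K_1\cdots K_s$.

Consider a representation of $\prod_{i\in J}K_i\leq H$ in which each of these $K_i$
acts non-trivially. Its kernel lies in $R$. Otherwise the image of the kernel in $T_J$
contains some $\Alt_{m_i}$, and the perfect group $K_i$ acts as a nilpotent group.
So by Remark \ref{facts} (d)
\begin{equation}\label{six}
\mbox{such a representation has dimension at least }m_J/6 .
\end{equation}

\begin{lemma}\label{constituent}
Let $U$ be a non-trivial irreducible $\C H$-module and let $J=J(U)$ be the set of all
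$i$ for which $K_i$ acts non-trivially on $U$. Assume that $\dim(U)<\beta m_J$. Then
$J=\{i\}$ and, with $m=m_i$, one of the following holds.
\begin{itemize}
\item[(a)] $H$ acts through $\Alt_m$ and $U$ is the deleted permutation module.
\item[(b)] $U=U_1\oplus\ldots\oplus U_m$, where $H$ permutes the summands through the
natural action of $\Alt_m$ and the stabiliser of $U_l$ acts on $U_l$ as a nilpotent
group.
\end{itemize}
\end{lemma}

\bew
\underline{$U$ is imprimitive.}
Choose a system of $d_1>1$ blocks of dimension $d_2$ that $H$ permutes primitively.
Their stabilisers are maximal subgroups, so $R$ fixes every block. Let
$J_1\subseteq J$ be the non-empty set of $i$ for which $K_i$ moves some block and put
$J_2:=J\setminus J_1$. For $j\in J_2$ the normal subgroup $K_j$ acts non-trivially on
each block. By (\ref{six}) we have $d_1\geq m_{J_1}/6$ and $d_2\geq m_{J_2}/6$. If
$J_2$ is not empty, then
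$\dim(U)\geq m_{J_1}m_{J_2}/36\geq128\beta\,m_J/72$, a contradiction.

So $T_J$ acts faithfully and primitively on the blocks. If $|J|\geq2$, then its simple
factors are commuting transitive groups. This forces $|J|=2$ and $d_1=m_i!/2$ for
both $i\in J$, which is too large. Hence $J=\{i\}$. By Remark \ref{facts} (b) the
action on the blocks is the natural one, and then $d_2<\beta$. The group induced on a
block by its stabiliser is, modulo the image of $R$, a quotient of $\Alt_{m-1}$.
By Remark \ref{facts} (d) this quotient is trivial. So we are in case (b).

\underline{$U$ is primitive.}
We denote images in $\GL(U)$ by a bar. Let $Z$ be the group of scalars in
$\overline H$. By Clifford theory every abelian normal subgroup of $\overline H$ lies
in $Z$.

If $\overline R\leq Z$, then $\overline H$ is the central product of the quasisimple
groups $\overline{K_i}$, $i\in J$, and $U$ is a tensor product of non-trivial
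irreducible modules for these groups. So $\dim(U)\geq\prod_{i\in J}(m_i-1)$, which
implies that $|J|=1$. By Remark \ref{facts} (c) we are in case (a).

Otherwise choose a chief factor $E/Z$ of $\overline H$ with $E\leq\overline RZ$. It is
an elementary abelian $p$-group and is centralised by the nilpotent normal subgroup
$\overline R$. The centre of $E$ is $Z$. Hence $|E/Z|=p^{2a}$ with $a\geq1$, and
$U=U'\otimes U''$, where $E$ acts irreducibly on the factor $U'$ of dimension $p^a$.
The group $T$ acts irreducibly on $E/Z$. So the set $J_1\subseteq J$ of its factors
that act non-trivially is not empty. Put $x:=m_{J_1}$ and $y:=m_J-x$. Remark
\ref{facts} (a), applied with $\ell\neq p$, gives $2a\geq x/4$. As $x\geq128$ we get
$p^a\geq2^{x/8}\geq x^2$. For $j\in J\setminus J_1$ the perfect group $K_j$ acts on $E$
through the abelian group $\Hom(E/Z,Z)$. So it centralises $E$ and acts on $U''$.
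By (\ref{six})
$$\dim(U)\geq x^2\max(1,y/6)\geq\beta(x+y),$$
a contradiction.
\eb

\noindent\underline{Proof of Theorem \ref{alt}.}
Fix a decomposition of $\C^n$ into irreducible $H$-modules and call a non-trivial
summand $U$ {\em big} if $\dim(U)\geq\beta m_{J(U)}$. Let $I$ be the union of the sets
$J(U)$ for the big summands. These summands have total dimension $\geq\beta m_I$.

Now let $i\notin I$ and put $m:=m_i$. By Lemma \ref{constituent} all summands on which
$K_i$ acts non-trivially have $J(U)=\{i\}$ and are of type (a) or (b). Let $e$ be the
number of those of type (a) plus the sum of $\dim(U_1)$ over those of type (b).
Their total dimension is at least $e(m-1)$. Different $i\notin I$ use different
summands, and none of these is big. So it suffices to construct a natural subgroup of
width $e$, as then $e\geq\beta$.

For a set $\Delta\subseteq\{1,\ldots,m\}$ of size $5$ let $S_\Delta\leq K_i$ be the
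last term of the derived series of the preimage of $\Alt(\Delta)$. This perfect group
maps onto $\Alt(\Delta)$. In each summand of type (b) it acts trivially on all $U_l$
with $l\notin\Delta$. Choose two such sets with $\Delta\cap\Delta'=\{1\}$ and elements
$g\in S_\Delta$, $h\in S_{\Delta'}$ that map to $5$-cycles. Then
$c:=ghg^{-1}h^{-1}$ maps to a $3$-cycle.

In a summand of type (b) view $g$ and $h$ as permutations of
$\bigcup_l(U_l\setminus\{0\})$. Their supports meet exactly in $U_1\setminus\{0\}$, and
both move this set off itself. So $c$ permutes $v$, $gv$, $hv$ cyclically for each
$0\neq v\in U_1$ and fixes everything else. This means that on this summand $c$ has
order $3$, permutes three blocks cyclically, and is the identity on all other blocks.

Let $c'$ be a conjugate of $c$ under $K_i$ whose $3$-cycle has exactly one point in
common with the one of $c$. The group $A:=\langle c,c'\rangle$ maps onto the
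alternating group of the five points involved. In a summand of type (b) use $c^{\pm1}$
and $c'^{\pm1}$ to identify the common block with the other four. Then $A$ just
permutes five copies of one space and is the identity on the remaining blocks.
On the summands of type (a) it acts through $\Alt_5\leq\Alt_m$, and on all other
summands it is trivial. So $A\cong\Alt_5$ is natural of width $e$.
\eb

\section{Proof of the main results}

\begin{proposition}\label{total}
Let $\gamma'(L)\geq\gamma\geq2$ and let $\beta\geq1$ be as in Theorem \ref{alt}. Then
$$\log|\Aut(L)|\leq\frac n\beta\log(n+1)+
O\Big(\frac n\gamma\log^3\gamma\,\log(2\beta)\Big).$$
\end{proposition}

\bew
Put $G:=\Aut(L)$ and $M:=128\beta$. Let $G_0$ be the largest normal subgroup of $G$
that has no composition factor $\Alt_m$ with $m\geq M$. By Corollary \ref{noalt},
$\log|G_0|$ is bounded by the error term. Every minimal normal subgroup of $G/G_0$ has
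such a factor. So the socle of $G/G_0$ is
$T=\Alt_{m_1}\times\ldots\times\Alt_{m_s}$ with all $m_i\geq M$, and $G/G_0$ embeds
into $\Aut(T)$. Theorem \ref{alt} gives $\sum(m_i-1)\leq n/\beta$. In particular $s$
and all $m_i$ are at most $n+1$. As $m!\leq m^{m-2}$ for $m\geq5$, we obtain
$$|G/G_0|\leq s!\prod_im_i!\leq\prod_is\,m_i^{m_i-2}\leq(n+1)^{n/\beta}.$$
\eb

\noindent\underline{Proof of Theorem \ref{general}.}
By Lemma \ref{width} (a) we may take $\beta=\max(1,\gamma/4)$ in Proposition
\ref{total}.
\eb

\noindent\underline{Proof of Theorem \ref{main}.}
Put $b:=b(\mu)$. For the upper bound take $\gamma=\mu$ and $\beta=b$ in Proposition
\ref{total}, which is allowed by Lemma \ref{width} (b), and use (\ref{bsize}).

For the lower bound let $t$ be the largest multiple of $8$ with $tb\leq n-C_1\mu$. By
(\ref{bsize}) we have $t=n/b-O(1)$, and $t\geq8$ if $C$ is large. Choose unimodular
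lattices $N$ of dimension $b$ and minimum $\geq\mu/2$, and $L_0$ of dimension $n-tb$
and minimum $\geq\mu$. By Proposition \ref{lower} the lattice
$(\D_t^+\otimes N)\perp L_0$ shows that
$$\log a(n,\mu)\geq\log t!\geq\frac nb\log\frac nb-O\Big(\frac nb\Big)
\geq\frac{n\log n}b-O\Big(\frac n\mu\log\mu\Big).$$
\eb

\begin{corollary}\label{inside}
Fix $\mu\geq2$ and let $n$ be sufficiently large. Then every unimodular lattice of
dimension $n$ and minimum $\geq\mu$ with $a(n,\mu)$ automorphisms contains
$\A_4\otimes N$ for a unimodular lattice $N$ of dimension $b(\mu)$ and minimum
$\geq\mu/2$.
\end{corollary}

\bew
Otherwise, by Lemma \ref{width} (b), all natural subgroups have width
$\geq b(\mu)+1$. For large $n$, Proposition \ref{total} with $\beta=b(\mu)+1$ then
contradicts the lower bound in Theorem \ref{main}.
\eb

So $N=\E_8$ for $\mu=3,4$ and $N=\Lambda_{24}$ for $\mu=7,8$. For $\mu=11,12$ and
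$\mu=15,16$ the lattice $N$ is extremal of dimension $48$ and $72$ respectively, and it
is even by \cite{Gaulter}.

\end{document}
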